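# A short proof of the entropy formula for chain density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andoni, Dallant, Kozma and Yu proved that the optimal tradeoff between the size of a set system and its number of maximal chains equals a tradeoff between two information-theoretic quantities. We give a short, self-contained proof. For the harder direction we label the ground set at random, keep the sets of large product weight, and estimate the probability that one fixed chain survives. This works directly for an arbitrary auxiliary variable. It also gives a finite version of the theorem with an explicit error term.

## 1. Introduction

All logarithms and entropies are natural. The statements in bits used in [1] are obtained by dividing each logarithmic quantity by $\ln 2$.

For $\mathcal F\subseteq 2^{[n]}$, let $C(\mathcal F)$ be the number of maximal chains $\varnothing=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_n=[n]$ contained in $\mathcal F$. For $0<\sigma\le\ln 2$, put

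$$
D^\ell_\sigma=\sup\Big\{\frac1n\ln\frac{C(\mathcal F)}{n!}\;:\;n\ge1,\ \mathcal F\subseteq2^{[n]},\ |\mathcal F|\le e^{\sigma n}\Big\}.
$$

For $1<S\le2$, write $D_S=\exp(D^\ell_{\ln S})$.

A pair $(Z,T)$ is *admissible* if $T$ is uniform on $[0,1]$ and $Z$ is an arbitrary random variable on the same probability space. Put

$$
h(Z,T)=\sup_{0\le t\le1}H(\mathbf 1_{\{T\le t\}}\mid Z),
$$

$$
D^{\rm ent}_\sigma=-\inf\{I(Z;T):(Z,T)\text{ admissible},\ h(Z,T)\le\sigma\}.
$$

The central result of [1] is the following.

**Theorem 1** (Andoni, Dallant, Kozma and Yu [1, Theorem 1.1]). *For every $0<\sigma\le\ln2$,*

$$
D^\ell_\sigma=D^{\rm ent}_\sigma .
$$

*In particular, with $\sigma$ ranging over $(0,\ln 2]$ and $(Z,T)$ over admissible pairs,*

$$
\begin{aligned}
\inf_{1<S\le2}\ln\frac{S^2}{D_S}
&=\inf_\sigma\,\{2\sigma-D^{\rm ent}_\sigma\}\\
&=\inf_{\sigma,\,(Z,T)}\{2\sigma+I(Z;T):h(Z,T)\le\sigma\}\\
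&=\inf_{(Z,T)}\{2h(Z,T)+I(Z;T)\}.
\end{aligned}\tag{1}
$$

### Previous work

Johnson, Leader and Russell [5] asked how many maximal chains a family of given size can contain. Building on Koivisto and Parviainen [6], Ameli, Nederlof and Wang [2] and Dallant and Kozma [4] showed that the traveling salesman problem can be solved with space-time product $\gamma^{n+o(n)}$, where $\gamma=\inf_S S^2/D_S$. Dallant [3] gave a quantum analogue. In [1], Theorem 1 is combined with computer calculations to show that $3.1818<\gamma<3.18184$. Those calculations are separate from Theorem 1, and we do not revisit them.

To our knowledge, the only previous proof of Theorem 1 is the one in [1]. There, $D^\ell_\sigma\le D^{\rm ent}_\sigma$ is a short application of the chain rule. Most of the work goes into the reverse inequality, which has three stages.

1. For finite-valued $Z$, one partitions time using the uniform continuity of the conditional distribution functions and rounds the joint distribution to an integer table. One then counts the permutations realizing the table by Stirling's formula, and counts their prefixes by profile [1, Proposition 3.2].
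2. A general $Z$ is reduced to a finite-valued one, using a second time grid and a quantization of the conditional probabilities [1, Lemma 3.3].
3. The resulting loss in $\sigma$ is removed by proving that $D^{\rm ent}_\sigma$ is finite, concave and continuous [1, Lemma 5.2].

### What is new

We replace the first two stages by one random construction, which proves the following non-asymptotic statement.

**Proposition 2.** *Let $(Z,T)$ be admissible, with $h=h(Z,T)$ and $I=I(Z;T)<\infty$. For every $n\ge2$ there is a family $\mathcal F\subseteq2^{[n]}$ with*

$$
|\mathcal F|\le(n+1)\,e^{\,nh+\sqrt{8n\ln n}}
\qquad\text{and}\qquad
\frac{C(\mathcal F)}{n!}\ge\frac14\,e^{-(n+1)I}.
$$

The size bound is immediate from the definition of the family. Symmetry reduces the chain count to the probability of a single event. The proof needs no quantization of $Z$, continuity estimates, integer tables or Stirling's formula.

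The third stage is replaced by appending a few elements in a fixed order. Thus no property of the function $D^{\rm ent}_\sigma$ is needed beyond its definition. Tracking the constants gives a finite version of Theorem 1, stated as Theorem 4.

For the easy direction we keep the argument of [1], and give it in full in Section 3. Labelling the ground set by values of $Z$ also comes from [1]. Viewing chain density as the probability that a randomly relabelled family contains a fixed chain appears in [4]. The other ideas are classical: Shannon's typical sets, Chernoff's bound, and the change of measure used for lower bounds in large deviations.

### Standard facts

We use the chain rule for entropy, the fact that conditioning reduces entropy, and $H(X)\le\ln|\operatorname{supp}X|$. We also use three properties of relative entropy $\mathrm{KL}$, valid on general spaces (see [7]).

* $I(X;Y)$ is the average relative entropy of the conditional law of $X$ given $Y$ with respect to the law of $X$.
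* $\mathrm{KL}$ is additive over product measures.
* Applying a function cannot increase $\mathrm{KL}$ or mutual information (data processing).

Data processing for the indicator of an event $G$ gives

$$
\mathrm{KL}(Q\|P)\ \ge\ Q(G)\ln\frac{Q(G)}{P(G)}+Q(G^c)\ln\frac{Q(G^c)}{P(G^c)}\ \ge\ Q(G)\ln\frac1{P(G)}-\ln2. \tag{2}
$$

## 2. From a pair to a family

*Proof of Proposition 2.* Let $R=\lceil nT\rceil$, which is uniform on $[n]$. For $0\le k\le n$ let

$$
q_k(z)=\Pr(R\le k\mid Z=z)=\Pr(T\le k/n\mid Z=z),
$$

choosing versions with values in $[0,1]$ and with $q_0\equiv0$, $q_n\equiv1$. Put

$$
s=\sqrt{2(\ln n)/n}\in(0,1),\qquad \theta=e^{-n(h+2s)}.
$$

**The family.** Given labels $\mathbf z=(z_1,\dots,z_n)$, define

$$
w_{\mathbf z}(A)=\prod_{i\in A}q_{|A|}(z_i)\prod_{i\notin A}\big(1-q_{|A|}(z_i)\big),
\qquad
\mathcal F_{\mathbf z}=\{A\subseteq[n]:w_{\mathbf z}(A)\ge\theta\}.
$$

On the sets of any one size, $w_{\mathbf z}$ agrees with a product probability measure. So the total weight of all sets is at most $n+1$, and $|\mathcal F_{\mathbf z}|\le(n+1)/\theta$ for every $\mathbf z$. This is the required size bound.

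**One chain suffices.** Let $\mu$ be the law of $Z$, and draw $\mathbf z$ from $P=\mu^{\otimes n}$. Let $G$ be the event that $\mathcal F_{\mathbf z}$ contains the chain $\varnothing,[1],[2],\dots,[n]$. Permuting the labels preserves $P$ and permutes the family in the same way. Hence every maximal chain lies in $\mathcal F_{\mathbf z}$ with probability $P(G)$, and

$$
\mathbb E_P\,C(\mathcal F_{\mathbf z})=n!\,P(G).
$$

It remains to prove $P(G)\ge\frac14e^{-(n+1)I}$. We compare $P$ with

$$
Q=\mu_1\otimes\dots\otimes\mu_n,\qquad\text{where $\mu_i$ is the law of $Z$ given $R=i$.}
$$

Thus $Q$ labels element $i$ as if it arrived at time about $i/n$.

**Under $Q$, the event $G$ is likely.** The sets $\varnothing$ and $[n]$ have weight $1$, so they always belong to $\mathcal F_{\mathbf z}$. Fix $0<k<n$ and let

$$
Y=\begin{cases}-\ln q_k(Z)&\text{if }R\le k,\\ -\ln(1-q_k(Z))&\text{if }R>k.\end{cases}
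$$

Given $Z$, the two cases have probabilities $q_k(Z)$ and $1-q_k(Z)$. Therefore $0\le Y<\infty$ almost surely, and

$$
\mathbb E\,Y=H(\mathbf 1_{\{T\le k/n\}}\mid Z)\le h,\qquad \mathbb E\,e^{Y}\le2.
$$

Comparing power series gives $e^{sy}\le1+sy+s^2(e^y-1)$ for $y\ge0$. So

$$
\mathbb E\,e^{sY}\le1+sh+s^2\le e^{sh+s^2}.
$$

Under $Q$, the $n$ factors of $w_{\mathbf z}([k])$ are independent, and the $i$-th has the law of $e^{-Y}$ given $R=i$. Markov's inequality and then the AM–GM inequality give

$$
Q\big(w_{\mathbf z}([k])<\theta\big)
\le\theta^s\prod_{i=1}^n\mathbb E\big[e^{sY}\mid R=i\big]
\le\theta^s\big(\mathbb E\,e^{sY}\big)^n
\le e^{-ns^2}=\frac1{n^2}.
$$

A union bound over $k$ yields $Q(G)\ge1-\frac{n-1}{n^2}\ge\frac n{n+1}$.

**Back to $P$.** Since $R$ is uniform on $[n]$ and is a function of $T$,

$$
\mathrm{KL}(Q\|P)=\sum_{i=1}^n\mathrm{KL}(\mu_i\|\mu)=n\,I(Z;R)\le nI.
$$

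Now (2) gives

$$
\ln\frac1{P(G)}\le\frac{n+1}n\,(nI+\ln2)\le(n+1)I+\ln4. \qquad\blacksquare
$$

## 3. From a family to a pair

The following lemma and its proof are from [1, Lemma 3.1].

**Lemma 3.** *If $\mathcal F\subseteq2^{[n]}$ and $v=C(\mathcal F)/n!>0$, then some admissible pair satisfies*

$$
I(Z;T)=\frac1n\ln\frac1v\qquad\text{and}\qquad h(Z,T)\le\frac1n\ln|\mathcal F|.
$$

*Proof.* A maximal chain that adds the elements in the order $\pi(1),\dots,\pi(n)$ corresponds to the simplex $\{0<u_{\pi(1)}<\dots<u_{\pi(n)}<1\}$, of volume $1/n!$. Let $U$ be uniform on the union of the simplices corresponding to chains in $\mathcal F$. This union has volume $v$. Let $J$ be uniform on $[n]$ and independent of $U$, and set

$$
T=U_J,\qquad Z=(J,U_{<J}),\qquad\text{where }U_{<j}=(U_1,\dots,U_{j-1}).
$$

Sorting the coordinates maps every simplex isometrically onto the same one. So the law of the sorted vector, and hence of its uniformly chosen entry $T$, does not depend on $\mathcal F$. Taking $\mathcal F=2^{[n]}$ shows that $T$ is uniform on $[0,1]$.

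Let $f_j$ be the conditional density of $U_j$ given $U_{<j}$. Then $\prod_jf_j(U_j\mid U_{<j})=1/v$ almost surely. Since $T$ has density $1$,

$$
I(Z;T)=\frac1n\sum_{j=1}^n\mathbb E\ln f_j(U_j\mid U_{<j})=\frac1n\ln\frac1v.
$$

Finally, fix $t$ and put $B_j=\mathbf 1_{\{U_j\le t\}}$. The vector $B=(B_1,\dots,B_n)$ is the indicator of a member of $\mathcal F$. Hence

$$
H(\mathbf 1_{\{T\le t\}}\mid Z)=\frac1n\sum_jH(B_j\mid U_{<j})
\le\frac1n\sum_jH(B_j\mid B_{<j})=\frac{H(B)}n\le\frac{\ln|\mathcal F|}n. \qquad\blacksquare
$$

## 4. Proof of Theorem 1

Lemma 3 gives $D^\ell_\sigma\le D^{\rm ent}_\sigma$.

Conversely, let $(Z,T)$ be admissible with $h(Z,T)\le\sigma$ and $I=I(Z;T)<\infty$. Take $\mathcal F\subseteq2^{[n]}$ from Proposition 2. Put $m=\lceil n^{2/3}\rceil$ and $N=n+m$, and append $m$ elements in a fixed order:

$$
\mathcal F'=\mathcal F\cup\{[n+1],[n+2],\dots,[N]\}\subseteq2^{[N]}.
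$$

This adds $m$ sets, and every maximal chain of $\mathcal F$ extends to one of $\mathcal F'$. Since $N!\le N^m\,n!$ and $n+1\le N$,

$$
|\mathcal F'|\le(N+1)\,e^{\,\sigma n+\sqrt{8n\ln n}},
\qquad
\frac{C(\mathcal F')}{N!}\ge\frac14\,N^{-m}e^{-NI}. \tag{3}
$$

As $\sigma>0$, the first bound is at most $e^{\sigma n+\sigma m}=e^{\sigma N}$ for large $n$. The second bound is $e^{-NI-o(N)}$. Letting $n\to\infty$ gives $D^\ell_\sigma\ge-I$. Taking the supremum over pairs gives $D^\ell_\sigma\ge D^{\rm ent}_\sigma$.

The first equality in (1) now follows by substituting $S=e^\sigma$. The second is the definition of $D^{\rm ent}_\sigma$. For the third, every pair has $0\le h(Z,T)\le\ln2$, so the infimum of the values of $\sigma$ allowed for that pair is $h(Z,T)$. $\blacksquare$

## 5. A by-product: the finite version

Let $c_N(\sigma)$ be the maximum of $C(\mathcal F)/N!$ over all $\mathcal F\subseteq2^{[N]}$ with $|\mathcal F|\le e^{\sigma N}$. Dallant and Kozma [4] showed by Fekete's lemma that $\frac1N\ln c_N(\sigma)\to D^\ell_\sigma$, an argument that gives no rate. The error terms in (3) do not depend on the pair $(Z,T)$, so our proof gives one.

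**Theorem 4.** *Let $0<\sigma\le\ln2$, $N\ge3$ and $m=\lceil4\sqrt{N\ln N}/\sigma\rceil$. If $m\le N-2$, then*

$$
\frac14\,N^{-m}\,e^{ND^{\rm ent}_\sigma}\ \le\ c_N(\sigma)\ \le\ e^{ND^{\rm ent}_\sigma}.
$$

*In particular, for fixed $\sigma$,*

$$
\ln c_N(\sigma)=ND^{\rm ent}_\sigma-O\big(\sqrt N\,(\ln N)^{3/2}\big).
$$

*Proof.* The upper bound is Lemma 3. For the lower bound, take any admissible pair with $h(Z,T)\le\sigma$ and $I=I(Z;T)<\infty$. Build $\mathcal F'$ as in Section 4, using the present $m$ and $n=N-m\ge2$. The bounds (3) hold for any $m\ge1$. Since $\ln(N+1)\le\sqrt N\le\sqrt{N\ln N}$ and $1+\sqrt8<4$,

$$
|\mathcal F'|\le e^{\,\sigma n+4\sqrt{N\ln N}}\le e^{\sigma N}.
$$

Thus $c_N(\sigma)\ge\frac14N^{-m}e^{-NI}$. Take the supremum over pairs. $\blacksquare$
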